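\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complex Hadamard matrices of prime order]{Continuous families of complex Hadamard matrices for infinitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

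\begin{abstract}
Petrescu found continuous families of inequivalent complex Hadamard matrices in five prime orders. We prove that such families exist in infinitely many prime orders $p$, with a number of parameters that grows linearly in $p$. The matrices are assembled from their restrictions to spaces of vectors with a prescribed symmetry. This reduces the problem to five equations whose form does not depend on $p$. Every sufficiently large real Hadamard matrix yields a family, and known results on Hadamard orders and on primes in progressions show that the order of the family is prime infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

Petrescu proved that there are infinitely many inequivalent complex Hadamard matrices of each of the orders $7$, $13$, $19$, $31$, and $79$ \cite{Petrescu}. Continuous families are easy to produce in composite orders, but prime orders had been expected to have none. As far as we know, families have so far been found for only finitely many primes; the order $17$ was added very recently \cite{Seventeen}.

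We show that they exist for infinitely many primes, and that their dimension can be proportional to the order. We describe our construction in terms of the compression of a matrix to spaces of symmetric vectors, which Garcia, Karaali, and Katz \cite{GKK} used to study the Fourier matrix. The case of an arbitrary prime remains open (see Problem \ref{prob}).

\subsection{Complex Hadamard matrices and prime orders}

Call a matrix \emph{flat} if all of its entries lie on the unit circle $\T$. A \emph{complex Hadamard matrix of order $N$} is a flat $N\times N$ matrix $H$ with $HH^*=NI$. Two such matrices are \emph{equivalent} if one is obtained from the other by permuting rows and columns and multiplying them by elements of $\T$. The equivalence classes correspond to the ordered pairs of orthogonal maximal abelian $*$-subalgebras of $M_N(\C)$ up to unitary conjugation. They also classify pairs of mutually unbiased bases; see \cite{Haagerup,TZ,Szollosi}.

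A matrix is \emph{dephased} if its first row and column consist of ones. By a \emph{family with $k$ parameters} we mean a continuous injection from $\T^k$ into the set of dephased complex Hadamard matrices of a given order. Once the two permutations are chosen, there is only one way to dephase a matrix. Hence each equivalence class contains finitely many dephased matrices, and a family with $k\geq1$ meets uncountably many classes.

Every composite order has a family, obtained by inserting phases into a tensor product \cite{Haagerup,Dita}. Thus the question of which orders have only finitely many classes concerns the primes, where it goes back to Popa \cite{Popa}. The orders $2$, $3$, and $5$ have one class each \cite{Haagerup}. Larger primes have further examples \cite{HarpeJones,MW}. Nevertheless, the Fourier matrix of prime order is isolated \cite{Petrescu,Nicoara}, and Haagerup deduced from Chebotar\"ev's theorem that there are only finitely many circulant examples of each prime order, up to scalars \cite{HaagerupP}. Petrescu's families refuted the conjectured finiteness for five primes; see \cite{Nicoara,Szollosi} for accounts of his method. Our main result refutes it for infinitely many.

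\begin{theorem}\label{main}
There are infinitely many primes $p$ for which there is a family of complex Hadamard matrices of order $p$ with $(p-97)/64$ parameters. In particular, infinitely many prime orders have uncountably many inequivalent complex Hadamard matrices.
\end{theorem}

Theorem \ref{main} is deduced in Section \ref{primes} from the following construction, in which primality plays no role.

\begin{theorem}\label{construction}
There is a constant $b_0$ with the following property. If $b\geq b_0$ and a real Hadamard matrix of order $b$ exists, then there is a family of complex Hadamard matrices of order
\[
N=192b-95
\]
with $3(b-1)=(N-97)/64$ parameters.
\end{theorem}

\begin{remark}
Both theorems are unconditional. If the Hadamard conjecture holds, then Theorem \ref{construction} applies to every large $N\equiv673\pmod{768}$, and hence to a positive proportion of all primes. The constant $b_0$ comes from the implicit function theorem, and we have not estimated it.
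\end{remark}

\subsection{Symmetry and compression}

The Fourier matrix of odd prime order $p$ preserves the even functions and the odd functions. Its restrictions to these spaces are a cosine matrix of order $(p+1)/2$ and a sine matrix of order $(p-1)/2$. More generally, Garcia, Karaali, and Katz \cite{GKK} attach a compressed Fourier matrix to each character of each subgroup of $\F_p^\times$. The origin, which the subgroup fixes, contributes a row and a column only when the character is trivial. They prove that no minor of a compressed Fourier matrix vanishes.

Our construction has a similar structure but runs in the opposite direction: we choose the compressed matrices first and then assemble a flat matrix from them. A group of order four will act on the rows and columns with one fixed point. The fixed point makes the order odd, yet only the trivial character sees it. Unlike those of \cite{GKK}, our compressed matrices have many zero entries, and these leave room for free phases in the block of a nontrivial character.

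Several ingredients are borrowed. Petrescu's array also has a symmetry with fixed points, and the device of multiplying one block by $t$ and another by $\bar t$ is his; see also \cite{Nicoara}. Rank-one blocks made from the rows of a Hadamard matrix were used by Kharaghani \cite{Kharaghani}. Two-valued matrices supported on Hadamard designs appear in \cite{MW,Szollosi}, and substitution into the eight-square array is classical.

\subsection{Organization of the paper}

Section \ref{prelim} collects the building blocks. In Section \ref{compress} we define the compressed matrices and show that a solution of five equations yields a family. In Section \ref{solve} we solve these equations, first in the limit $b\to\infty$ and then for all large $b$, which proves Theorem \ref{construction}. In Section \ref{primes} we pass to prime orders and pose an open problem.

\section{Preliminaries}\label{prelim}

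We write $\one$ for an all-ones vector and $J$ for an all-ones square matrix, with a subscript when the size needs emphasis. Put
\[
V=\F_2^3,\qquad A=\Z/3\Z\times V,
\]
and fix a subgroup $V'=\{g_0,g_1,g_2,g_3\}$ of $V$ of order four, with $g_0=0$.

\subsection{The core of a real Hadamard matrix}

Let $B$ be a dephased real Hadamard matrix of order $b\geq2$, and put
\[
h=2b,\qquad m=h-1,\qquad N=96m+1=96h-95.
\]
Let $R$ be the $m\times m$ matrix obtained by deleting the first row and column of
$\left[\begin{smallmatrix}B&B\\B&-B\end{smallmatrix}\right]$. Its entries are $\pm1$, and
\begin{equation}\label{core}
RR^T=R^TR=hI-J,\qquad R\one=R^T\one=-\one.
\end{equation}
In particular, $R$ and $R^T$ preserve $\one^\perp$.

\begin{lemma}\label{phases}
For each $t\in\T^{b-1}$ there are unitary matrices $\Theta(t)$ and $\Theta'(t)$ such that
\[
R\,\Theta(t)=\Theta'(t)R=:R(t),\qquad J\,\Theta(t)=\Theta'(t)J=J,\qquad \Theta(t)^{-1}=\Theta(\bar t).
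\]
The matrix $R(t)$ is flat, and $t\mapsto R(t)$ is continuous and injective.
\end{lemma}

\begin{proof}
Let $\mathbf e_0,\ldots,\mathbf e_{b-1}$ be the standard basis of $\R^b$. For $1\leq l\leq b-1$, put $p_l=(0,B\mathbf e_l)$ and $q_l=(\mathbf e_l,-\mathbf e_l)$. These vectors in $\R^{2b}$ have first coordinate zero, so we regard them as vectors in $\R^m$. They lie in $\one^\perp$ and satisfy
\[
Rq_l=2p_l,\qquad R^Tp_l=bq_l.
\]
The $p_l$ are mutually orthogonal, as are the $q_l$. Thus
\[
\Theta(t)=I+\frac12\sum_l(t_l-1)q_lq_l^T,\qquad
\Theta'(t)=I+\frac1b\sum_l(t_l-1)p_lp_l^T
\]
are unitary and satisfy the stated identities, with $R(t)=R+\sum_l(t_l-1)p_lq_l^T$. The matrices $p_lq_l^T$ have disjoint supports, and each agrees with $R$ on its support. So $R(t)$ is obtained by multiplying the entries of $R$ on the $l$th support by $t_l$.
\end{proof}

\subsection{Two arrays}

For $f\colon A\to\R$, let $C(f)=(f(a'-a))_{a,a'\in A}$. This matrix is normal, its eigenvectors are the characters $\xi$ of $A$, and its eigenvalues are $\ft f(\xi)=\sum_af(a)\xi(a)$.

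The octonions have an orthonormal basis $(o_g)_{g\in V}$ with $o_go_{g'}=\pm o_{g+g'}$, and their norm is multiplicative \cite{Baez}. The matrices of left multiplication therefore provide signs $\sigma(g,g')=\pm1$ such that, for every $z\colon V\to\R$, the matrix
$O(z)=(\sigma(g,g')z(g+g'))_{g,g'\in V}$ satisfies
\begin{equation}\label{octonion}
O(z)O(z)^T=\Big(\sum_{g\in V}z(g)^2\Big)I.
\end{equation}

\subsection{Functions with a flat spectrum}

List the characters of $V'$ by their values at $(g_0,g_1,g_2,g_3)$:
\[
\psi_1=(1,1,1,1),\quad\psi_2=(1,1,-1,-1),\quad\psi_3=(1,-1,1,-1),\quad\psi_4=(1,-1,-1,1).
\]
Let $\psi_k^+$ and $\psi_k^-$ be the two extensions of $\psi_k$ to $V$, with $\psi_1^+$ trivial. They are negatives of each other off $V'$.

\begin{lemma}\label{template}
For $1\leq k\leq4$, let $x_k$, $c_k^\pm$, $\delta_k^\pm$ be real numbers with
\begin{equation}\label{ellipse}
(3x_k-c_k^\pm)^2+3(\delta_k^\pm)^2=4.
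\end{equation}
Define $f\colon A\to\R$ by $f(j,g)=\frac18\sum_{k,\pm}f_k^\pm(j)\psi_k^\pm(g)$, where
\[
f_k^\pm(0)=x_k,\qquad f_k^\pm(1)=\frac{c_k^\pm-x_k+\delta_k^\pm}{2},\qquad f_k^\pm(2)=\frac{c_k^\pm-x_k-\delta_k^\pm}{2}.
\]
\begin{enumerate}
\item The transform $\ft f$ equals $c_k^\pm$ at the character $(j,g)\mapsto\psi_k^\pm(g)$, and it has modulus $1$ at the other sixteen characters of $A$.
\item We have $f(0,g)=0$ for $g\notin V'$. For $g\in V'$ and $j=1,2$,
\begin{align*}
f(0,g)&=\frac14\sum_kx_k\psi_k(g),\\
f(j,g)&=\frac1{16}\sum_k\big(c_k^++c_k^--2x_k-(-1)^j(\delta_k^++\delta_k^-)\big)\psi_k(g).
\end{align*}
\item We have
\[
\sum_{g\in V}f(0,g)^2=\frac14\sum_kx_k^2,\qquad
\sum_{g\in V}\big(f(1,g)^2-f(2,g)^2\big)=\frac18\sum_{k,\pm}(c_k^\pm-x_k)\delta_k^\pm.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform of $f(j,\cdot)$ at $\psi_k^\pm$ is $f_k^\pm(j)$. We have $\sum_jf_k^\pm(j)=c_k^\pm$, and for $\omega=e^{2\pi i/3}$,
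\[
\sum_jf_k^\pm(j)\omega^j=\tfrac12(3x_k-c_k^\pm)+\tfrac{\sqrt3}{2}\,i\,\delta_k^\pm.
\]
This number and its conjugate have modulus $1$ by \eqref{ellipse}, which proves (i). Part (ii) is immediate from the definition, and (iii) is Parseval's identity on $V$.
\end{proof}

When $|3x-c|<2$, we write
\[
\Delta(x,c)=\sqrt{\big(4-(3x-c)^2\big)/3}
\]
for the positive solution $\delta$ of $(3x-c)^2+3\delta^2=4$.

\section{Compressed matrices}\label{compress}

In this section we describe matrices with a symmetry of order four in terms of their compressions. We then make a choice of compressions that guarantees flatness, and determine when it also gives orthogonality.

\subsection{Assembling a matrix from its compressions}

Let $E=\F_2^2$, and regard its three nontrivial characters $\chi_0,\chi_1,\chi_2$ as vectors in $\{\pm1\}^4$. Let $n=24m$, so that $N=4n+1$. Given $n\times n$ matrices $X,Y_0,Y_1,Y_2$, define
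\begin{equation}\label{assemble}
K=X\otimes J_4+i\sum_{j=0}^2Y_j\otimes\chi_j\chi_j^T,
\qquad
H=\begin{bmatrix}1&\one^T\\ \one&K\end{bmatrix}.
\end{equation}
The group $E$ acts on the indices of $H$ by fixing the first index and translating the last tensor coordinate, and $H$ commutes with this action. A vector that transforms under $E$ according to $\chi_j$ vanishes at the fixed index, and $H$ acts on the space of such vectors as $4iY_j$. The border of $H$ interacts only with the invariant vectors, and hence only with $X$.

\begin{lemma}\label{criterion}
We have $HH^*=NI$ provided that
\[
16XX^*=NI-4J,\qquad 4X\one=-\one,\qquad 16Y_jY_j^*=NI\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
The matrices $J_4/4$ and $\chi_j\chi_j^T/4$ are mutually orthogonal projections with sum $I$. Therefore
\begin{equation}\label{gram}
KK^*=4XX^*\otimes J_4+4\sum_jY_jY_j^*\otimes\chi_j\chi_j^T.
\end{equation}
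The hypotheses give $KK^*=NI-J$ and $K\one=-\one$, and these imply that $HH^*=NI$.
\end{proof}

\subsection{A flat choice}

The following definitions involve a real parameter $\epsilon$ with $|\epsilon|<1$. In the application $\epsilon=h^{-1/2}$, but it is useful to allow $\epsilon=0$ as well. Put
\[
\lambda=\sqrt{6-\tfrac{95}{16}\epsilon^2}.
\]
When $\epsilon=h^{-1/2}$, we have $16h\lambda^2=N$ and $\epsilon/(4\lambda)=N^{-1/2}$.

\begin{definition}\label{admissible}
A pair $(U,D)$ of real functions on $A$ is \emph{$\epsilon$-admissible} if the following hold.
\begin{enumerate}
\item $|\ft U(\xi)|=1$ for every character $\xi$.
\item $|\ft D(\xi)|=1$ for every nontrivial $\xi$, and $\sum_aD(a)=-\epsilon/(4\lambda)$.
\item $U(0,g)=D(0,g)=0$ for $g\notin V'$.
\item The functions
\[
d=\lambda U,\qquad e=\frac{\epsilon(\lambda D+\epsilon d)}{1-\epsilon^2}
\]
satisfy $|e\pm d|<1$ everywhere.
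\end{enumerate}
\end{definition}

For such a pair, define real functions $d'$ and $e'$ on $A$ by
\[
d'+e'=\sqrt{1-(e+d)^2},\qquad d'-e'=\sqrt{1-(e-d)^2}.
\]
Then $d'>0$ and
\begin{equation}\label{flat}
(e\pm d)^2+(e'\pm d')^2=1,\qquad de+d'e'=0;
\end{equation}
the last identity is the difference of the first two. For $j=0,1,2$, set
\begin{align}
F_j&=\lambda^{-2}\sum_{g\in V}d'(j,g)^2-1,\label{Fdef}\\
G_j&=\lambda^{-2}\sum_{g\in V}\Big(\frac{d(\lambda D+\epsilon d)}{d'}+\epsilon d'\Big)(j,g)^2-1.\label{Gdef}
\end{align}

For the rest of this section, let $\epsilon=h^{-1/2}$ and let $(U,D)$ be $\epsilon$-admissible. Let $P$ be the permutation matrix indexed by $\Z/3\Z$ with ones in the positions $(j,j+1)$. Our compressed matrices are
\begin{equation}\label{choice}
\begin{gathered}
X=C(d)\otimes R+C(e)\otimes J_m,\\
Y_j=P^j\otimes M_j,\qquad M_j=O\big(d'(j,\cdot)\big)\otimes R+O\big(e'(j,\cdot)\big)\otimes J_m.
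\end{gathered}
\end{equation}

\begin{lemma}\label{blocks}
With the choice \eqref{choice}, the following hold.
\begin{enumerate}
\item The matrix $K$ is flat.
\item $16XX^*=NI-4J$ and $4X\one=-\one$.
\item The matrix $16Y_jY_j^*$ acts as $N(1+F_j)$ on $\C^A\otimes\one^\perp$ and as $N(1+G_j)$ on $\C^A\otimes\one$.
\item $(m-1)(F_0+F_1+F_2)+G_0+G_1+G_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider an entry of $K$ whose row and column have $A$-coordinates $a$ and $a'$, and write $a'-a=(j,g)$. Only $X$ and $Y_j$ contribute to it. If $\tau=\pm1$ is the relevant entry of $R$, then the entry of $K$ is the value at $(j,g)$ of
\[
(e+\tau d)\pm i(e'+\tau d').
\]
It has modulus $1$ by \eqref{flat}.

(ii) By \eqref{core}, the matrix $16XX^*$ acts on $\C^A\otimes\one^\perp$ as $16h\lambda^2C(U)C(U)^T\otimes I=NI$. Since $m=(1-\epsilon^2)/\epsilon^2$, we have
\begin{equation}\label{me}
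me=d+\lambda D/\epsilon.
\end{equation}
Thus $4X$ acts on $\C^A\otimes\one$ as $4C(me-d)=\sqrt N\,C(D)$, and $4X^*$ acts as the transpose of this matrix. By Definition \ref{admissible}(ii), we have $\sqrt N\,C(D)\one=-\one$ and
\[
N\,C(D)C(D)^T=NI-\tfrac{N-1}{24}J_{24}=NI-4mJ_{24}.
\]
The matrix $NI-4J_{24m}$ acts in the same way on both subspaces.

(iii) By \eqref{core} and \eqref{octonion}, the matrix $16Y_jY_j^*$ acts on the two subspaces as the scalars
\[
16h\sum_gd'(j,g)^2\qquad\text{and}\qquad16\sum_g(me'-d')(j,g)^2.
\]
From \eqref{flat} and \eqref{me} we obtain
\[
-\epsilon(me'-d')=\frac{d(\lambda D+\epsilon d)}{d'}+\epsilon d'.
\]
The claim follows because $16\lambda^2/\epsilon^2=N$.

(iv) Since $K$ is flat, $KK^*$ has trace $(N-1)^2$. By \eqref{gram}, (ii), and (iii), this trace also equals
\[
4Nn-4n+24N\sum_j\big((m-1)F_j+G_j\big),
\]
and $4Nn-4n=(N-1)^2$.
\end{proof}

\subsection{Free phases}

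We now use the zeros imposed in Definition \ref{admissible}(iii).

\begin{proposition}\label{reduction}
Suppose that $\epsilon=h^{-1/2}$ and that an $\epsilon$-admissible pair satisfies
\begin{equation}\label{five}
F_0=F_1-F_2=G_0=G_1=G_2=0.
\end{equation}
Then there is a family of complex Hadamard matrices of order $N$ with $3(b-1)$ parameters.
\end{proposition}

\begin{proof}
Lemma \ref{blocks}(iv) and \eqref{five} show that every $F_j$ and $G_j$ vanishes. By Lemmas \ref{criterion} and \ref{blocks}, $H$ is a dephased complex Hadamard matrix.

Split $M_0$ according to the two cosets of $V'$:
\[
M_0=\begin{bmatrix}L_{00}&L_{01}\\L_{10}&L_{11}\end{bmatrix}.
\]
Each of the four blocks is a $4\times4$ array of linear combinations of $R$ and $J_m$. At the points $(0,g)$ with $g\notin V'$, we have $d=e=e'=0$ and $d'=1$. Hence $L_{01}$ and $L_{10}$ are arrays of matrices $\pm R$. For $t\in\T^{b-1}$, put
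\[
M_0(t)=\begin{bmatrix}I_4\otimes\Theta'(t)&0\\0&I\end{bmatrix}M_0
\begin{bmatrix}I_4\otimes\Theta(t)^{-1}&0\\0&I\end{bmatrix}.
\]
The outer factors are unitary, so $16M_0(t)M_0(t)^*=NI$. By Lemma \ref{phases}, the blocks $L_{00}$ and $L_{11}$ are unchanged, each $\pm R$ in $L_{01}$ becomes $\pm R(t)$, and each $\pm R$ in $L_{10}$ becomes $\pm R(\bar t)$.

Replace $Y_0=\diag(M_0,M_0,M_0)$ by $\diag\big(M_0(t),M_0(t'),M_0(t'')\big)$, where $t,t',t''\in\T^{b-1}$ are arbitrary. Lemma \ref{criterion} still applies. The matrices $X$, $Y_1$, and $Y_2$ vanish in all positions where $Y_0$ has changed. So each altered entry of $K$ is $\pm i$ times an entry of one of the flat matrices of Lemma \ref{phases}, and $K$ remains flat. The resulting dephased matrix $H$ depends continuously and injectively on $(t,t',t'')$.
\end{proof}

\section{Solving the equations}\label{solve}

The equations \eqref{five} depend on $b$ only through $\epsilon$, so it suffices to find a nondegenerate solution at $\epsilon=0$. There $\lambda^2=6$ and $e=0$, condition (iv) of Definition \ref{admissible} reads $6U^2<1$, and \eqref{Fdef} and \eqref{Gdef} become
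\begin{equation}\label{limit}
F_j=\frac13-\sum_{g\in V}U(j,g)^2,\qquad
G_j=\sum_{g\in V}W(j,g)D(j,g)^2-1,
\end{equation}
in which
\[
W=\frac{6U^2}{1-6U^2}.
\]
We first choose $U$ so that the $F_j$ vanish and the two weights $W(1,0)$ and $W(2,0)$ are very large. The equations $G_1=G_2=0$ can then be solved by making small adjustments to $D(1,0)$ and $D(2,0)$.

\subsection{The function $U$}

Let $U=U_{x_1,x_4,\delta}$ be the function obtained from Lemma \ref{template} with the following data, where $x_2=(1-\sqrt{4-3\delta^2})/3$:
\[
\begin{array}{c|cccc}
k&1&2&3&4\\\hline
x_k&x_1&x_2&-1/3&x_4\\
c_k^\pm&1&1&1&-1\\
\delta_k^\pm&\pm\Delta(x_1,1)&\delta&0&\pm\Delta(x_4,-1)
\end{array}
\]
It depends smoothly on $x_1\in(-\frac13,1)$, $x_4\in(-1,\frac13)$, and $\delta$ near $0$. It satisfies the conditions on $U$ in Definition \ref{admissible}(i) and (iii). By Lemma \ref{template}(iii), at $\epsilon=0$ we have
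\begin{equation}\label{Fexplicit}
F_0=\frac13-\frac14\Big(x_1^2+x_2^2+\frac19+x_4^2\Big),\qquad
F_1-F_2=-\frac14(1-x_2)\delta.
\end{equation}
Both expressions vanish on the curve
\[
\delta=0,\qquad x_1=\frac{r-s}{2},\qquad x_4=-\frac{r+s}{2},\qquad r=\sqrt{\tfrac{20}{9}-s^2}.
\]
We write $U_s$ for the corresponding function, and we take $s$ near
\[
s^*=\frac{4\sqrt6-8}{3}=0.5993\ldots.
\]
At $s=s^*$ we have $r=1.3649\ldots$, $x_1=0.3828\ldots$, and $x_4=-0.9821\ldots$, so the parameters lie in the permitted ranges.

\begin{lemma}\label{Ulemma}
Let $\epsilon=0$.
\begin{enumerate}
\item For $s$ near $s^*$, the Jacobian matrix of $(F_0,F_1-F_2)$ with respect to $(x_4,\delta)$ is nonsingular at $U_s$.
\item For $s$ slightly less than $s^*$, we have $6U_s^2<1$ everywhere. The weights $W(1,0)$ and $W(2,0)$ are equal and tend to infinity as $s$ increases to $s^*$.
\item All other weights are continuous at $s^*$. At that point,
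\[
1<W(0,g_0)<2,\qquad 2<W(0,g_1)=W(0,g_2)<3,\qquad 0\leq W(0,g_3)<1,
\]
and $0\leq W(j,g)<1$ for $j=1,2$ and $g\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Fexplicit}, the Jacobian matrix at $\delta=0$ is $\diag(-x_4/2,-1/3)$, which proves (i).

Lemma \ref{template}(ii) gives the following values of $U_s$ on $V'$. Beneath each is the value of $6U_{s^*}^2$, rounded to three decimals.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
g&g_0&g_1&g_2&g_3\\\hline
U_s(0,g)&-\frac16-\frac s4&\frac r4&\frac r4&\frac16-\frac s4\\
&0.601&0.699&0.699&0.002\\\hline
U_s(1,g)=U_s(2,g)&\frac13+\frac s8&\frac14-\frac r8&\frac14-\frac r8&-\frac13+\frac s8\\
&1&0.038&0.038&0.401
\end{array}
\]
The value $1$ is exact, because $\frac13+\frac{s^*}{8}=1/\sqrt6$.

If $g\notin V'$, then $U_s(0,g)=0$, and for $j=1,2$ we have
\[
|U_s(j,g)|\leq\tfrac18\big(\Delta(x_1,1)+\Delta(x_4,-1)\big)<\frac1{2\sqrt3}.
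\]
Here we used that $\Delta(x,c)\leq2/\sqrt3$, with equality only if $3x=c$. Thus $6U_s(j,g)^2<\frac12$ at these points. Parts (ii) and (iii) follow, since $W$ is an increasing function of $6U^2\in[0,1)$ that takes the values $1$, $2$, $3$ at $\frac12$, $\frac23$, $\frac34$.
\end{proof}

\subsection{The function $D$}

For $y=(y_1,y_2,y_3)$, let $D=D_{y,\epsilon}$ be the function obtained from Lemma \ref{template} with the data
\[
\begin{array}{c|cccc}
k&1&2&3&4\\\hline
x_k&y_1&y_2&y_3&y_3\\
c_k^+&-\epsilon/(4\lambda)&-1&1&1\\
c_k^-&1&-1&1&1
\end{array}
\qquad\text{and}\qquad \delta_k^\pm=\pm\Delta(x_k,c_k^\pm).
\]
It depends smoothly on $(y,\epsilon)$ when $y_1$ is near $\frac16$, $y_2\in(-1,\frac13)$, $y_3\in(-\frac13,1)$, and $\epsilon$ is near $0$. It satisfies the conditions on $D$ in Definition \ref{admissible}(ii) and (iii).

\begin{lemma}\label{Dlemma}
Let $\epsilon=0$, and let $U=U_s$ with $s<s^*$ sufficiently close to $s^*$. Then there is a point $y$ in the range above at which $G_0=G_1=G_2=0$ and the Jacobian matrix of $(G_0,G_1,G_2)$ with respect to $y$ is nonsingular.
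\end{lemma}

\begin{proof}
For $s\leq s^*$ near $s^*$, put
\[
\eta=\frac{\sqrt{1-6U_s(1,0)^2}}{\sqrt6\,U_s(1,0)},\qquad
\rho_j=\sum_{g\neq0}W(j,g)D(j,g)^2\quad(j=1,2).
\]
Then $\eta$ is continuous in $s$, positive for $s<s^*$, and zero at $s^*$. Parseval's identity gives $\sum_aD(a)^2=23/24$, so $\rho_j<1$ by Lemma \ref{Ulemma}(iii). Define
\[
\Psi_s(y)=\Big(G_0,\ D(1,0)-\eta\sqrt{1-\rho_1},\ D(2,0)-\eta\sqrt{1-\rho_2}\Big).
\]
This map and its derivative in $y$ are continuous in $(s,y)$, including at $s=s^*$.

We claim that $\Psi_{s^*}=(G_0,D(1,0),D(2,0))$ has a zero with nonsingular Jacobian matrix. By Lemma \ref{template}(ii),
\begin{align*}
D(1,0)+D(2,0)&=\tfrac18\big(3-2(y_1+y_2+2y_3)\big),\\
D(1,0)-D(2,0)&=\tfrac18\big(\Delta(y_1,0)-\Delta(y_1,1)\big).
\end{align*}
At $y_1=\frac16$, both $\Delta(y_1,0)$ and $\Delta(y_1,1)$ equal $\sqrt5/2$, and their difference has derivative $-2/\sqrt5$. Hence $D(1,0)$ and $D(2,0)$ vanish, with linearly independent gradients, on the segment
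\[
y_1=\tfrac16,\qquad y_2=\tfrac43-2y_3,\qquad \tfrac12<y_3<1.
\]
This segment lies in the permitted range. Along it, the values of $D(0,\cdot)$ at $g_0,g_1,g_2,g_3$ are
\[
\tfrac1{24}\big(9,\ 9-24y_3,\ 12y_3-7,\ 12y_3-7\big).
\]
Thus $G_0$ restricts to a quadratic polynomial in $y_3$. Lemma \ref{Ulemma}(iii) bounds its values at the endpoints:
\begin{align*}
y_3=\tfrac12:&\qquad G_0<\frac{3(81+9+1+1)}{576}-1<0,\\
y_3=1:&\qquad G_0>\frac{81+2\cdot225+2\cdot25}{576}-1=\frac5{576}>0.
\end{align*}
So this polynomial has a simple root in $(\frac12,1)$. At that point the derivative of $G_0$ is nonzero on the common kernel of the other two gradients. This proves the claim.

By the implicit function theorem with a continuous parameter, $\Psi_s$ has a zero with nonsingular Jacobian matrix for every $s<s^*$ close enough to $s^*$. For such $s$ and $j=1,2$, equation \eqref{limit} gives
\[
G_j=\eta^{-2}\Big(D(j,0)+\eta\sqrt{1-\rho_j}\Big)\Big(D(j,0)-\eta\sqrt{1-\rho_j}\Big).
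\]
At the zero of $\Psi_s$, the first two factors are positive. Hence $(G_0,G_1,G_2)$ vanishes there, and its Jacobian matrix is obtained from that of $\Psi_s$ by multiplying two rows by positive numbers.
\end{proof}

\subsection{Large finite orders}

\begin{proof}[Proof of Theorem \ref{construction}]
Fix $s<s^*$ for which Lemmas \ref{Ulemma} and \ref{Dlemma} hold, and fix the corresponding value of $x_1$. Let $(x_4,\delta,y,\epsilon)$ vary near the point supplied by those lemmas, at which $\delta=\epsilon=0$. Since $6U_s^2<1$, the pair $(U_{x_1,x_4,\delta},D_{y,\epsilon})$ is $\epsilon$-admissible throughout a neighborhood of that point. The map
\[
(x_4,\delta,y,\epsilon)\longmapsto(F_0,\ F_1-F_2,\ G_0,\ G_1,\ G_2)
\]
is smooth there and vanishes at the base point.

At $\epsilon=0$, the $F_j$ do not depend on $y$. The Jacobian matrix with respect to the five variables $(x_4,\delta,y)$ is therefore block triangular, and its diagonal blocks are nonsingular by Lemmas \ref{Ulemma}(i) and \ref{Dlemma}. The implicit function theorem provides an $\epsilon_0>0$ such that \eqref{five} has an $\epsilon$-admissible solution whenever $|\epsilon|<\epsilon_0$.

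Nothing in this argument depends on the Hadamard matrix $B$. If $2b>\epsilon_0^{-2}$ and $B$ exists, then Proposition \ref{reduction} gives a family of order $96\cdot2b-95$ with $3(b-1)$ parameters.
\end{proof}

\section{Prime orders}\label{primes}

It remains to find infinitely many Hadamard orders $b$ for which $192b-95$ is prime. We use two published results. The first is a weakened form of a theorem of Craigen \cite{Craigen}.

\begin{theorem}[Craigen]\label{craigen}
There is an absolute constant $c$ such that a real Hadamard matrix of order $2^tj$ exists whenever $j$ is an odd positive integer and $t\geq\frac23\log_2j+c$.
\end{theorem}

The second is a form of Linnik's theorem for moduli with small prime factors, due to Chang \cite{Chang}; see also the earlier work of Iwaniec \cite{Iwaniec}.

\begin{theorem}[Chang]\label{chang}
Let $Q\to\infty$ through integers whose largest prime factor is $Q^{o(1)}$. If $\gcd(a,Q)=1$, then there is a prime $p\equiv a\pmod Q$ with $p\leq Q^{12/5+o(1)}$.
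\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t$ be large and put $Q=192\cdot2^t$. The only prime factors of $Q$ are $2$ and $3$, so $Q$ is coprime to $95$. Theorem \ref{chang} gives a prime $p$ with
\[
p+95=Qk,\qquad1\leq k\leq2^{(7/5+o(1))t}.
\]
Write $k=2^uj$ with $j$ odd. Since $\frac23\cdot\frac75<1$, we have $t+u\geq\frac23\log_2j+c$ for large $t$. By Theorem \ref{craigen}, $b=2^tk$ is the order of a real Hadamard matrix. Moreover, $b\geq2^t\geq b_0$ and $p=192b-95$. Theorem \ref{construction} now gives a family of order $p$ with $(p-97)/64$ parameters. These primes tend to infinity with $t$.
\end{proof}

The real Hadamard matrix enters through the two-valued core $R$, whose algebraic structure keeps the number of equations fixed as the order grows. It also confines us to one residue class and to the known Hadamard orders. The general case seems to need a substitute for $R$.

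\begin{problem}\label{prob}
Determine whether there is a continuous family of complex Hadamard matrices of order $p$ for every prime $p\geq7$.
\end{problem}

\end{document}
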